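\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb,amsmath,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Hol}{C^{0,\alpha}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
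\newcommand{\Lock}{\operatorname{Lock}}

\begin{document}

\title[A short proof of joint typical periodic optimization]{Joint typical periodic optimization:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37A99; Secondary: 37C20, 37C50, 37D20, 37E05.}
\keywords{Ergodic optimization, maximizing measure, expanding map, Anosov diffeomorphism, beta-transformation}

\begin{abstract}
We give a short proof of a theorem of Hao, Huang, Jenkinson \& Li: for Lipschitz expanding maps, Anosov diffeomorphisms, and beta-transformations, the pairs of a map and a H\"older function whose maximizing measure is unique and periodic contain an open dense set. In the first two cases, one elementary estimate gives both openness and density. The third case reduces to the same estimate at parameters just above a simple beta-number. Beyond elementary facts, only the Anosov closing lemma is used without proof.
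\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This article concerns the invariant measures that maximize the integral of a H\"older function. For a fixed open Lipschitz expanding map, Contreras \cite{Co16} showed that the maximizing measure is unique and periodic for an open dense set of functions. Hao, Huang, Jenkinson \& Li \cite{HHJL25} allowed the map to vary too, and obtained \emph{joint typical periodic optimization} (Joint TPO):

\begin{theorem*}
Let $\cT$ consist of the open Lipschitz expanding maps of a compact locally connected metric space, or the Anosov diffeomorphisms of a compact manifold, or the beta-transformations. Then for all $(T,\phi)$ in an open dense subset of $\cT\times\Hol$, exactly one measure is $(T,\phi)$-maximizing, and it is carried by a periodic orbit.
\end{theorem*}

Their proof combines the known theorems for a fixed map with a quantitative joint perturbation theorem for each of the three classes. For beta-transformations it also requires an extensive theory of discontinuous sub-actions and of the orbit of the point $1$.

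We prove the full theorem, including the fixed-map results on which it rests, in a few pages. Two observations make this possible. First, the estimate that shows a periodic orbit to be maximizing tolerates a small uniform error, and a perturbation of the map causes only such an error. Second, if $\beta$ is slightly larger than a simple beta-number, then an orbit passing very close to $1$ must next spend a long time near $0$. Unless the fixed point $0$ is itself optimal, this is too costly, and the maximizing measures lie in a compact set on which the map is open and expanding.

\section{Statement of results}

\subsection{Background}

The expectation that optimal orbits of chaotic systems are typically periodic goes back to experiments of Hunt \& Ott \cite{HO96}; see \cite{Je19} for a survey. Its topological form was conjectured by Yuan \& Hunt \cite{YH99}, and proved by Contreras \cite{Co16} for expanding maps, and by Huang, Lian, Ma, Xu \& Zhang \cite{HLMXZ25} for a class that includes Anosov diffeomorphisms (see also Bochi's exposition \cite{Boc19}). Both proofs rely on a closing lemma of Bressaud \& Quas \cite{BQ07}.

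Yang, Hunt \& Ott \cite{YHO00} proposed varying the system together with the function, and this was carried out in \cite{HHJL25}. The sequel \cite{HHJL26} axiomatises the joint perturbation method and applies it to further hyperbolic families, but its axioms exclude beta-transformations. For these maps we know of no proof of Joint TPO other than the one in \cite{HHJL25}. Some choice of parameters is unavoidable here: Huang, Jenkinson, Xu \& Zhang \cite{HJXZ26} have found beta-transformations with a non-periodic measure that is maximizing for an open set of functions, and have shown that the fixed-map statement fails for a dense set of $\beta$, even for upper beta-transformations.

\subsection{Joint typical periodic optimization}

Fix $\alpha\in(0,1]$. Let $T$ be a Borel self-map of a compact metric space $(X,d)$, and let $\phi\in\Hol(X)$. Write $Q(T,\phi)$ for the supremum of $\int\phi\dd\nu$ over all $T$-invariant probability measures $\nu$, and call $\nu$ \emph{$(T,\phi)$-maximizing} if it attains this supremum. The uniform probability measure on a periodic orbit $\cO$ is denoted by $\mu_\cO$. We say that $\phi$ is \emph{locked} at $\cO$ if $\mu_\cO$ is the only $(T,\psi)$-maximizing measure for every $\psi$ near $\phi$ in $\Hol(X)$. The functions locked at some periodic orbit form the set $\Lock^\alpha(T)$.

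Let $\cE(X)$ be the set of open Lipschitz maps $T\colon X\to X$ for which there are $\lambda>1$ and $\sigma>0$ with
\begin{equation}\label{e.E1}
d(Tx,Ty)\ge\lambda\, d(x,y)\quad\text{whenever } d(x,y)<\sigma .
\end{equation}
It carries the metric
\[
d_{\Lip}(T,T')\coloneqq\sup_x d(Tx,T'x)+\sup_{x\ne y}\frac{|d(Tx,Ty)-d(T'x,T'y)|}{d(x,y)} .
\]

\begin{thmx}[Joint TPO for expanding maps]\label{t.A}
For every compact locally connected metric space $X$, the pairs $(T,\phi)$ with $\phi\in\Lock^\alpha(T)$ form an open dense subset of $\cE(X)\times\Hol(X)$.
\end{thmx}

For a compact Riemannian manifold $M$, let $\cA(M)$ denote its $C^1$ Anosov diffeomorphisms, with the $C^1$ topology.

\begin{thmx}[Joint TPO for Anosov diffeomorphisms]\label{t.B}
The pairs $(T,\phi)$ with $\phi\in\Lock^\alpha(T)$ form an open dense subset of $\cA(M)\times\Hol(M)$.
\end{thmx}

For $\beta>1$, the \emph{beta-transformation} of $I\coloneqq[0,1]$ is $T_\beta x\coloneqq\beta x-\lfloor\beta x\rfloor$. The \emph{upper beta-transformation} is given by $U_\beta0\coloneqq0$ and $U_\beta x\coloneqq\beta x-\lceil\beta x\rceil+1$ for $x>0$.

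\begin{thmx}[Joint TPO for beta-transformations]\label{t.C}
The pairs $(\beta,\phi)$ with $\phi\in\Lock^\alpha(T_\beta)\cap\Lock^\alpha(U_\beta)$ contain an open dense subset of $(1,+\infty)\times\Hol(I)$.
\end{thmx}

These are Theorems A, B, and C of \cite{HHJL25}, in the strengthened forms proved there. That article also contains results for individual values of $\beta$, a version for $C^1$ functions, and explicit sizes for the neighbourhoods in Theorem~\ref{t.A}. We neither use nor reprove these.

\subsection{Overview of the proofs}\label{ss.overview}

\subsubsection*{Case $\mathcal H$: uniform hyperbolicity}
The main tool is Lemma~\ref{l.criterion}. It says that if $f$ has mean zero on a periodic orbit $\cO$, and
\begin{equation}\label{e.idea}
f\le\tau-\delta\, d(\cdot,\cO)^\alpha
\end{equation}
with $\tau$ small enough, then $\mu_\cO$ is the only maximizing measure for $f$. Up to a constant and a coboundary, a locked function satisfies \eqref{e.idea} with $\tau=0$ and some $\delta>0$. Perturbing the map and the function increases $\tau$ slightly and leaves $\delta$ unchanged, which gives openness. Applying the same lemma to a well chosen orbit gives density.

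Since $\delta$ stays fixed, we need neither the joint perturbation theorems of \cite{HHJL25,HHJL26}, in which $\delta$ shrinks with the perturbation, nor a bound on the seminorm of the sub-action, nor structural stability. In particular, the phase space is allowed to move with the map.

\subsubsection*{Case $\beta$: beta-transformations}
Just above a simple beta-number, the orbits avoiding a short interval $[c,1]$ form a moving phase space of this kind (Lemma~\ref{l.survivor}). A stretch of orbit outside $[c,1]$ gains only a bounded amount over the best average on that space (Lemma~\ref{l.below}). If some periodic orbit beats the fixed point $0$, each visit to $[c,1]$ loses more than this (Lemma~\ref{l.confine}), and Case $\mathcal H$ applies.

This argument replaces Sections 3--6 and the appendix of \cite{HHJL25} in the proof of Theorem~\ref{t.C}. It uses no beta-shifts, discontinuous sub-actions, emergent parameters, or non-simple beta-numbers.

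\begin{rem}[Sources of the arguments]
Lemma~\ref{l.criterion} is a streamlined form of the perturbation step of \cite{HLMXZ25}, which has precursors in \cite{YH99,QS12,Co16}, and our hypotheses (H1)--(H3) are essentially the Lipschitz and shadowing hypotheses of \cite{HLMXZ25}. The idea of reusing the sub-action of the unperturbed map comes from \cite{HHJL25}, as does the use of local connectedness in Subsection~\ref{ss.expanding}. Lowering the last nonzero digit, as in Lemma~\ref{l.below}, is a standard device that also appears in \cite[Section~4]{HHJL25}. Expanding subsystems attached to simple beta-numbers are used for fixed $\beta$ in \cite[Section~5]{HHJL25} and \cite{HJXZ26}; the point of Lemma~\ref{l.confine} is that it holds uniformly on an open set of pairs. The results of Appendix~\ref{s.appendix} are known, and are attributed there.
\end{rem}

\subsection{Organisation of the article}

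Section~\ref{s.hyp} proves Joint TPO for abstract hyperbolic families and deduces Theorems~\ref{t.A} and~\ref{t.B}. Section~\ref{s.beta} proves Theorem~\ref{t.C}. Appendix~\ref{s.appendix} gives short proofs of two known lemmas about a single map.

\subsection{Notation}

The norm on $\Hol(X)$ is $\|\phi\|_\alpha\coloneqq\|\phi\|_\infty+|\phi|_\alpha$, where $|\phi|_\alpha$ is the least $\alpha$-H\"older constant of $\phi$. Open balls are written $B(x,r)$. All measures are Borel probability measures. For the map $T$ under discussion, $S_n f\coloneqq\sum_{i=0}^{n-1}f\circ T^i$.

A \emph{cycle} of length $p$ is a family of points $\omega=(x_i)_{i\in\Z/p\Z}$. Its \emph{jumps} are the numbers $d(Tx_i,x_{i+1})$, and $J(\omega)$ is their sum. The cycle is \emph{exact} if $J(\omega)=0$. A cycle $(y_i)$ of the same length is \emph{$\eta$-close} to $\omega$ if $d(x_i,y_i)\le\eta$ for all $i$. A periodic orbit with $p$ points is regarded as an exact cycle of length $p$.

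\section{Joint TPO: uniform hyperbolicity}\label{s.hyp}

\subsection{Hyperbolic families}

Fix a compact metric space $(Y,d)$.

\begin{definition}
A \emph{hyperbolic system} in $Y$ is a nonempty compact set $X\subseteq Y$ with a map $T\colon X\to X$ such that, for some $C\ge1$, $\theta\in(0,1)$, and $r>0$:
\begin{enumerate}[label=(H\arabic*)]
\item $T$ is $C$-Lipschitz.
\item If $d_i\coloneqq d(T^ix,T^iy)\le r$ for $0\le i\le n$, then $d_i\le C(\theta^id_0+\theta^{n-i}d_n)$ for $0\le i\le n$.
\item For each $\eta>0$, every cycle in $X$ with small enough jumps (depending only on $\eta$) is $\eta$-close to an exact cycle.
\end{enumerate}
A \emph{hyperbolic family} consists of hyperbolic systems $(X_t,T_t)$ in $Y$, indexed by a metrizable space $\cT$, such that whenever $t_k\to t$:
\begin{enumerate}[label=(F\arabic*)]
\item For large $k$, the maps $T_{t_k}$ satisfy (H1) and (H2) with common constants.
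\item If $x_k\in X_{t_k}$ and $x_k\to x$, then $x\in X_t$ and $T_{t_k}x_k\to T_tx$.
\item Each periodic orbit of $T_t$ is the pointwise limit of periodic orbits of $T_{t_k}$ of the same length, defined for large $k$.
\end{enumerate}
\end{definition}

For such systems, locking refers to functions in $\Hol(Y)$. All three main theorems will follow from the next one.

\begin{theorem}[Joint TPO for hyperbolic families]\label{t.family}
For every hyperbolic family, the set $\{(t,\phi):\phi\in\Lock^\alpha(T_t)\}$ is open and dense in $\cT\times\Hol(Y)$.
\end{theorem}

All six conditions are preserved when $d$ is replaced by the metric $d^\alpha$, since $(a+b)^\alpha\le a^\alpha+b^\alpha$. So \emph{in proving Theorem~\ref{t.family} we take $\alpha=1$}.

The \emph{gap} of a cycle $\omega=(x_i)$ is $\Delta(\omega)\coloneqq\min\bigl(\{r\}\cup\{d(x_i,x_j):i\ne j\}\bigr)$. We need two known facts about a hyperbolic system $(X,T)$, both proved in Appendix~\ref{s.appendix}. The second is used only for density.

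\begin{lemma}[Ma\~n\'e lemma]\label{l.mane}
For each Lipschitz $\phi\colon Y\to\R$ there is a Lipschitz $u\colon Y\to\R$ with $\phi+u-u\circ T\le Q(T,\phi)$ on $X$.
\end{lemma}

\begin{lemma}[Orbit selection]\label{l.select}
If $\emptyset\ne Z\subseteq X$, $T(Z)\subseteq Z$, and $\ve>0$, then some periodic orbit $\cO$ satisfies $\sum_{y\in\cO}d(y,Z)\le\ve\Delta(\cO)$.
\end{lemma}

\subsection{A criterion for periodic optimization}

\begin{lemma}\label{l.criterion}
Given $C$, $\theta$, and $K,\delta>0$, there is $c>0$ with the following property. Suppose that $(X,T)$ satisfies \textup{(H1)} and \textup{(H2)}, that $\cO$ is a periodic orbit with $p$ points, and that $f\colon X\to\R$ is $K$-Lipschitz. If
\[
\int f\dd\mu_\cO=0,\qquad f\le\tau-\delta\,d(\cdot,\cO),\qquad 0\le p\tau<c\,\Delta(\cO),
\]
then $\mu_\cO$ is the only $(T,f)$-maximizing measure.
\end{lemma}

\begin{proof}
Put $D\coloneqq C/(1-\theta)$, $s\coloneqq\Delta(\cO)/(C+1)$, and $A\coloneqq p+2KD/\delta$. The choice $c\coloneqq\delta(C+1)^{-1}(1+2KD/\delta)^{-1}$ ensures that $A\tau<\delta s$. Let $N\coloneqq\{x\in X:d(x,\cO)<s\}$.

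Consider an orbit segment $x_0,\dots,x_n$ in $N$, and let $y_i\in\cO$ be a nearest point to $x_i$. Then $d(Ty_i,y_{i+1})<Cs+s=\Delta(\cO)$, so $Ty_i=y_{i+1}$. By (H2),
\begin{equation}\label{e.run}
\sum_{i=0}^n d(x_i,\cO)\le D\bigl(d(x_0,\cO)+d(x_n,\cO)\bigr).
\end{equation}
We claim that $\sum_i f(x_i)\le(A-1)\tau$. Since $f<0$ wherever $d(\cdot,\cO)>\tau/\delta$, we may delete such points from both ends of the segment. If nothing remains, the claim holds. Otherwise both endpoints are within $\tau/\delta$ of $\cO$. Complete periods contribute zero to $\sum_i f(y_i)$, and $f\le\tau$, so \eqref{e.run} gives
\[
\sum_i f(x_i)\le\sum_i f(y_i)+2KD\tau/\delta\le(p-1)\tau+2KD\tau/\delta=(A-1)\tau .
\]

Now take any orbit segment, with $k$ terms outside $N$, say. Each of these contributes at most $\tau-\delta s$, and the other terms form at most $k+1$ segments in $N$. Hence
\[
S_nf\le A\tau-(\delta s-A\tau)\,S_n\mathbf 1_{X\smallsetminus N}\qquad\text{for all }n .
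\]
Integrating against an invariant measure $\nu$, dividing by $n$, and letting $n\to\infty$, we get $\int f\dd\nu\le-(\delta s-A\tau)\,\nu(X\smallsetminus N)$. So if $\int f\dd\nu\ge0$, then $\nu$-almost every orbit stays in $N$. In that case \eqref{e.run} gives $n\int d(\cdot,\cO)\dd\nu\le2Ds$ for all $n$, and therefore $\nu=\mu_\cO$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.family}]
Fix $t\in\cT$ and write $(X,T)\coloneqq(X_t,T_t)$. Call $\phi$ \emph{pinned} if there are a periodic orbit $\cO$ and $\delta>0$ such that $\mu_\cO$ is maximizing for $\phi+\delta\,d(\cdot,\cO)$. Locked functions are clearly pinned. It therefore suffices to prove the following two statements.

\smallskip
\emph{Step 1: if $\phi$ is pinned and $(t_k,\phi_k)\to(t,\phi)$, then $\phi_k$ is locked for $T_k\coloneqq T_{t_k}$ when $k$ is large.}
Lemma~\ref{l.mane}, applied to $\phi+\delta\,d(\cdot,\cO)$, gives a Lipschitz $u$ such that the continuous function
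\[
G(x,x')\coloneqq\phi(x)-\int\phi\dd\mu_\cO+\delta\,d(x,\cO)+u(x)-u(x')
\]
on $Y\times Y$ is nonpositive on the graph of $T$. By (F2) and compactness, $\limsup_k\max_xG(x,T_kx)\le0$. Take $\cO_k\to\cO$ as in (F3). For $\psi$ near $\phi$, define on $X_{t_k}$
\[
f\coloneqq\psi-\int\psi\dd\mu_{\cO_k}+u-u\circ T_k,\qquad
\tau\coloneqq\max\bigl(f+\delta\,d(\cdot,\cO_k)\bigr).
\]
Then $\int f\dd\mu_{\cO_k}=0$, so $\tau\ge0$. As $k\to\infty$ and $\psi\to\phi$, the difference between $f(x)+\delta\,d(x,\cO_k)$ and $G(x,T_kx)$ tends to zero uniformly, so $\tau\to0$. Meanwhile $\card\cO_k$ is constant, $\Delta(\cO_k)$ stays away from zero, and the Lipschitz constant of $f$ stays bounded. By (F1) and Lemma~\ref{l.criterion}, there is an open neighbourhood $V$ of $\phi$ such that, for all large $k$ and all $\psi\in V$, the only $(T_k,\psi)$-maximizing measure is $\mu_{\cO_k}$. Since $\phi_k\in V$ for large $k$, this proves Step~1.

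\smallskip
\emph{Step 2: pinned functions are dense.}
Let $\phi$ be Lipschitz and $\delta>0$. By Lemma~\ref{l.mane}, some function $g\coloneqq\phi-Q(T,\phi)+u-u\circ T$ is nonpositive and $K$-Lipschitz on $X$, with $K>0$. It vanishes on the support $Z$ of a maximizing measure, and $T(Z)\subseteq Z$. Take $c$ from Lemma~\ref{l.criterion} for the constants $K+\delta$ and $\delta$, and take $\cO$ from Lemma~\ref{l.select} with $\ve<c/K$. Then $\tau\coloneqq-\int g\dd\mu_\cO$ satisfies
\[
0\le\tau\card\cO\le K\sum_{y\in\cO}d(y,Z)<c\,\Delta(\cO).
\]
Lemma~\ref{l.criterion}, applied to $f\coloneqq g+\tau-\delta\,d(\cdot,\cO)$, shows that $\mu_\cO$ is maximizing for $\phi-\delta\,d(\cdot,\cO)$. Thus $\phi-2\delta\,d(\cdot,\cO)$ is pinned, and its distance from $\phi$ is at most $2\delta(1+\diam Y)$.
\end{proof}

\subsection{Expanding maps}\label{ss.expanding}

We start with the usual closing argument for expanding maps.

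\begin{lemma}\label{l.expanding}
Let $T$ be a Lipschitz self-map of a compact metric space $X$ satisfying \eqref{e.E1}. Suppose that, for some $\eta>0$,
\begin{equation}\label{e.E2}
B(Tx,\eta)\subseteq T\bigl(B(x,\sigma/2)\bigr)\quad\text{for all }x\in X .
\end{equation}
Then \textup{(H2)} holds with $\theta=1/\lambda$, $r=\sigma/2$, and any $C\ge1$. Every cycle with jumps at most $\ve<\eta(1-1/\lambda)$ is $\frac{\ve}{\lambda-1}$-close to an exact cycle. In particular, $(X,T)$ is hyperbolic.
\end{lemma}

\begin{proof}
The first assertion is immediate from \eqref{e.E1}. For the second, put $\rho\coloneqq\ve/(\lambda-1)$ and let $B_i$ be the closed ball of radius $\rho$ about the point $x_i$ of the cycle. If $y\in B_{i+1}$, then $d(y,Tx_i)\le\rho+\ve=\lambda\rho<\eta$, so $y$ has a preimage $g_i(y)\in B(x_i,\sigma/2)$. By \eqref{e.E1}, $g_i$ maps $B_{i+1}$ into $B_i$ and is $\lambda^{-1}$-Lipschitz. The fixed point of $g_0\circ\dots\circ g_{p-1}$ generates the required cycle.
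\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.A}]
By Theorem~\ref{t.family}, it suffices to check that $\cE(X)$ is a hyperbolic family. We first show that if $T\in\cE(X)$ satisfies \eqref{e.E1}, then \eqref{e.E2} holds with $\eta$ depending only on $\sigma$. Cover $X$ by connected open sets of diameter less than $\sigma/2$, and let $\eta$ be a Lebesgue number of the cover. Let $U$ be a member of the cover containing $Tx$. The set $U\cap T(B(x,\sigma/2))$ is nonempty and open. By \eqref{e.E1}, points at distance exactly $\sigma/2$ from $x$ are mapped outside $U$, so this set is also the intersection of $U$ with the image of the closed ball. It is thus closed in $U$, and so equals $U$. This gives \eqref{e.E2}, and $T$ is hyperbolic.

If $d_{\Lip}(T_k,T)\to0$, then for large $k$ the maps $T_k$ have a common Lipschitz bound and satisfy \eqref{e.E1} with common $\lambda$ and $\sigma$. They therefore satisfy \eqref{e.E2} with a common $\eta$. Uniform convergence gives (F2). A periodic orbit of $T$ is a cycle for $T_k$ whose jumps tend to zero, so Lemma~\ref{l.expanding} gives both (F1) and (F3).
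\end{proof}

\subsection{Anosov diffeomorphisms}

\begin{proof}[Proof of Theorem~\ref{t.B}]
We check that $\cA(M)$ is a hyperbolic family. The Anosov closing lemma \cite[Theorem~6.4.15]{KH95} says that for $T\in\cA(M)$ there are $C_0,\ve_0>0$ such that every cycle with jumps less than $\ve<\ve_0$ is $C_0\ve$-close to an exact cycle. This gives (H3). Condition (F2) is clear, and (F3) follows from the implicit function theorem, since all periodic orbits of $T$ are hyperbolic.

It remains to recall why (H1) and (H2) hold uniformly near $T$. Hyperbolicity gives $N$ such that $\max\{|\mathrm DT^Nv|,|\mathrm DT^{-N}v|\}\ge3|v|$ for all tangent vectors $v$. By compactness, there are $r>0$ and $L\ge1$ such that, for every $g$ sufficiently $C^1$-close to $T$, the maps $g^{\pm1}$ are $L$-Lipschitz and
\[
\max\bigl\{d(g^Nx,g^Ny),\,d(g^{-N}x,g^{-N}y)\bigr\}\ge2\,d(x,y)\quad\text{whenever }d(x,y)\le r .
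\]
Suppose that $0<d_i\coloneqq d(g^ix,g^iy)\le r$ for $0\le i\le n$. From any index in $[N,n-N]$, a step of $N$ in one of the two directions at least doubles the distance. Starting at $i$ and repeating, we reach an index $j<N$ or $j>n-N$ with $d_i\le2^{-|i-j|/N}d_j$. In the first case $d_j\le L^Nd_0$, and in the second $d_j\le L^Nd_n$. So (H1) and (H2) hold for $g$ with $C=2L^N$ and $\theta=2^{-1/N}$.
\end{proof}

\section{Joint TPO: beta-transformations}\label{s.beta}

Throughout this section, $F_\beta$ stands for either $T_\beta$ or $U_\beta$. The two maps differ only at nonzero points $x$ with $T_\beta x=0$, where $U_\beta x=1$. Hence every periodic orbit of $T_\beta$ is one of $U_\beta$, and every $U_\beta$-orbit avoiding $1$ is a $T_\beta$-orbit.

\subsection{Closing for beta-transformations}

If $(b_j)_{j\ge1}$ is a periodic sequence of nonnegative integers, then the numbers
\begin{equation}\label{e.periodic}
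z_i\coloneqq\sum_{j\ge1}b_{i+j}\,\beta^{-j}
\end{equation}
satisfy $\beta z_{i-1}=b_i+z_i$. If they are all less than $1$, they form a periodic orbit of $T_\beta$, and every periodic orbit arises in this way. Keeping the digits $b_j$ fixed, we see that \emph{each periodic orbit of $T_\beta$ persists, and moves continuously, for parameters near $\beta$}.

\begin{lemma}[Closing from below]\label{l.below}
Let $\psi\in\Hol(I)$ and $c>0$. Suppose that $\int\psi\dd\mu_\cO\le q$ for every $T_\beta$-periodic orbit $\cO\subseteq[0,c)$. Let $x_0,\dots,x_{\ell-1}$ be an orbit segment of $F_\beta$ in $[0,c)$, with $x_0<1$ if $F_\beta=T_\beta$. Then
\[
\sum_{i=0}^{\ell-1}\bigl(\psi(x_i)-q\bigr)\le\frac{2|\psi|_\alpha}{1-\beta^{-\alpha}} .
\]
\end{lemma}

\begin{proof}
Put $x_\ell\coloneqq F_\beta x_{\ell-1}$, and write $\beta x_{i-1}=a_i+x_i$ for $1\le i\le\ell$, with integers $a_i\ge0$. Let $k$ be the last index with $a_k>0$, or $k=0$ if there is none. For $k\le i<\ell$ we have $x_i\le\beta^{i-\ell}$. Since $\psi(0)\le q$, these terms contribute at most half of the stated bound.

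If $k\ge1$, define $z_i$ by \eqref{e.periodic}, repeating the digits $a_1,\dots,a_{k-1},a_k-1$. The differences $e_i\coloneqq x_i-z_i$ satisfy $e_i=\beta^ie_0$ for $i<k$, and $\beta e_{k-1}=1+x_k-z_0$. Therefore
\[
(\beta^k-1)\,e_0=1+x_k-x_0>0,
\]
because $x_0<1$ in the case of $T_\beta$, and $x_k>0$ in the case of $U_\beta$. So $0\le z_i<x_i\le1$ for $i<k$. The $z_i$ thus run through a periodic orbit in $[0,c)$, and $\sum_{i<k}\psi(z_i)\le kq$. Also $e_{k-1}\le1$, so $e_i\le\beta^{i-k+1}$. Hence the terms with $i<k$ contribute at most the other half.
\end{proof}

\subsection{Expanding subsystems}\label{ss.subsystems}

A parameter $\beta$ is a \emph{simple beta-number} if $T_\beta^n1=0$ for some $n\ge1$. These parameters are dense, as shown by Parry \cite{Par60}. Indeed, on an open interval containing none of them, induction shows that $P_n(\beta)\coloneqq T_\beta^n1$ equals $\beta P_{n-1}(\beta)$ minus a constant. Then $P_n'(\beta)\ge\beta^{n-1}$ for all $n\ge1$, which is incompatible with $0\le P_n<1$.

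Fix a simple beta-number $\beta_0$, and the least $n$ with $T_{\beta_0}^n1=0$. Put $a_i\coloneqq\lfloor\beta_0T_{\beta_0}^{i-1}1\rfloor$, and for $\beta>\beta_0$ define
\[
c_\beta\coloneqq\sum_{i=1}^na_i\beta^{-i},\qquad c'_\beta\coloneqq c_\beta-\beta^{-n}(1-c_\beta).
\]
Then $c'_\beta<c_\beta<1$, and both numbers tend to $1$ as $\beta\searrow\beta_0$. The points $T_{\beta_0}^i1$ with $1\le i<n$ lie in $(0,1)$. So for $(\beta,x)$ near $(\beta_0,1)$ we have $F_\beta^ix=\beta F_\beta^{i-1}x-a_i$ for those $i$. Consequently there is $\beta_1>\beta_0$ such that
\begin{equation}\label{e.return}
F_\beta^nx\equiv\beta^n(x-c_\beta)\pmod1\qquad\text{for }\beta\in(\beta_0,\beta_1),\ x\in[c'_\beta,1].
\end{equation}
For these $\beta$, define
\[
\Lambda_\beta\coloneqq\{x\in I:T_\beta^ix<c_\beta\text{ for all }i\ge0\}.
\]

\begin{lemma}\label{l.survivor}
The systems $(\Lambda_\beta,T_\beta)$, $\beta\in(\beta_0,\beta_1)$, form a hyperbolic family in $I$.
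\end{lemma}

\begin{proof}
The set $\Lambda_\beta$ contains $0$ and is forward invariant. By \eqref{e.return}, $T_\beta^n$ maps $(c'_\beta,c_\beta)$ into $(c_\beta,1)$, so $\Lambda_\beta\subseteq[0,c'_\beta]$.

Let $\gamma_k\to\beta$ in $(\beta_0,\beta_1)$, and let $x_k\in\Lambda_{\gamma_k}$ converge to $x$. Every accumulation point of $T_{\gamma_k}x_k$ lies in $[0,c'_\beta]$ and is congruent to $\beta x$ modulo $1$, so it equals $T_\beta x$. By induction, $T_\beta^ix=\lim_kT_{\gamma_k}^ix_k\le c'_\beta$ for all $i$, so $x\in\Lambda_\beta$. This proves (F2), and taking $\gamma_k=\beta$ shows that $\Lambda_\beta$ is compact. Condition (F3) follows from the persistence of periodic orbits and the continuity of $c_\beta$.

Put $\sigma\coloneqq(1-c_\beta)/\beta$. If $x,y\in\Lambda_\beta$ and $|x-y|<\sigma$, then the integer $T_\beta x-T_\beta y-\beta(x-y)$ has modulus less than $c_\beta+(1-c_\beta)=1$, so it vanishes. Thus on $\Lambda_\beta$ the map satisfies \eqref{e.E1} with $\lambda=\beta$, and is $\sigma^{-1}$-Lipschitz.

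Put $\eta\coloneqq\min\{c_\beta-c'_\beta,\sigma/2\}$. If $x,y\in\Lambda_\beta$ and $|y-T_\beta x|<\eta$, then $x'\coloneqq(\lfloor\beta x\rfloor+y)/\beta$ satisfies $|x'-x|<\eta$. So $0\le x'<c_\beta$ and $T_\beta x'=y$, whence $x'\in\Lambda_\beta$. This is \eqref{e.E2}. The constants depend continuously on $\beta$, so Lemma~\ref{l.expanding} gives hyperbolicity and (F1).
\end{proof}

\subsection{Confinement of maximizing measures}

\begin{lemma}\label{l.confine}
Given $R,\kappa>0$, the following holds for all $\beta>\beta_0$ close enough to $\beta_0$. Suppose that $\|\psi\|_\alpha\le R$ and
\[
q\coloneqq Q(T_\beta|_{\Lambda_\beta},\psi)\ge\psi(0)+\kappa .
\]
Then every $F_\beta$-invariant measure $\nu$ with $\int\psi\dd\nu\ge q$ is carried by $\Lambda_\beta$ and is $T_\beta$-invariant.
\end{lemma}

\begin{proof}
Put $B\coloneqq2R/(1-\beta_0^{-\alpha})$, and fix an integer $m$ with $\kappa(m-2n)\ge4nR+2B+1$. Take $\beta\in(\beta_0,\beta_1)$ so close to $\beta_0$ that $\beta^n(1-c_\beta)<\beta^{-m}$, and let $H\coloneqq[c_\beta,1]$.

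If $x\in H$, then \eqref{e.return} gives $F_\beta^jx<\beta^{-m}$ for some $j\le2n$. (One can take $j=n$, except that $U_\beta^nc_\beta=1$, in which case $j=2n$.) Then $F_\beta^{j+i}x<\beta^{i-m}$ for $0\le i\le m$. We bound the first $j$ terms of $S_m(\psi-q)(x)$ by $2R$ each, and compare the others with $\psi(0)-q\le-\kappa$. This gives
\begin{equation}\label{e.loss}
S_m(\psi-q)(x)\le4nR-\kappa(m-2n)+B\le-B-1\qquad\text{for }x\in H .
\end{equation}

Now read an orbit segment of length $\ell$ from left to right. Whenever we meet a point of $H$ that is not yet in a block, let it start a block of $m$ consecutive terms. This produces $k$ complete blocks, say, at most one incomplete block, and at most $k+1$ stretches in $[0,c_\beta)$. Every periodic orbit in $[0,c_\beta)$ lies in $\Lambda_\beta$, so by Lemma~\ref{l.below} each stretch contributes at most $B$ to $S_\ell(\psi-q)$. With \eqref{e.loss}, we obtain
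\[
S_\ell(\psi-q)\le(k+1)B-k(B+1)+2Rm=B+2Rm-k .
\]
The segment visits $H$ at most $(k+1)m$ times, so $S_\ell(\psi-q+m^{-1}\mathbf1_H)\le B+2Rm+1$ for all $\ell$. Therefore $\int\psi\dd\nu\le q-\nu(H)/m$ for every $F_\beta$-invariant $\nu$.

If $\int\psi\dd\nu\ge q$, it follows that $\nu$-almost every orbit avoids $H$. Such an orbit is a $T_\beta$-orbit in $\Lambda_\beta$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.C}}

Let $W\subseteq(1,+\infty)\times\Hol(I)$ be open and nonempty. We must find a nonempty open subset of $W$ on which $\psi\in\Lock^\alpha(T_\beta)\cap\Lock^\alpha(U_\beta)$.

\smallskip
\emph{Case 1: $\int\psi\dd\mu_\cO\le\psi(0)$ for all $(\beta,\psi)\in W$ and all periodic orbits $\cO$ of $T_\beta$.}
No $T_\beta$-invariant measure charges $1$, since $1$ has no preimage. So Lemma~\ref{l.below}, with $c=2$ and $q=\psi(0)$, gives $Q(F_\beta,\psi)=\psi(0)$ throughout $W$. If $(\beta,\psi)\in W$, then also $(\beta,\psi+\delta x^\alpha)\in W$ for small $\delta>0$. Hence
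\[
\int\psi\dd\nu\le\psi(0)-\delta\int x^\alpha\dd\nu
\]
for every $F_\beta$-invariant $\nu$. The Dirac mass at $0$ is therefore the only maximizing measure throughout $W$, and $W$ itself is the required set.

\smallskip
\emph{Case 2: for some pair in $W$, a periodic orbit has a larger average than the fixed point $0$.}
This orbit persists. So there are a nonempty open box $J\times V\subseteq W$, and constants $R,\kappa>0$ and $b<1$, such that for all $(\beta,\psi)\in J\times V$ we have $\|\psi\|_\alpha\le R$, and $T_\beta$ has a periodic orbit in $[0,b]$ with $\psi$-average at least $\psi(0)+\kappa$.

Choose a simple beta-number $\beta_0\in J$, and use the notation of Subsection~\ref{ss.subsystems}. On a short enough interval $J'=(\beta_0,\beta_2)\subseteq J\cap(\beta_0,\beta_1)$ we have $c_\beta>b$, so that this orbit lies in $\Lambda_\beta$, and Lemma~\ref{l.confine} applies to all pairs in $J'\times V$. For such a pair, if $\mu_\cO$ is the only maximizing measure on $\Lambda_\beta$, then by that lemma it is the only maximizing measure on $I$, for both $T_\beta$ and $U_\beta$.

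By Lemma~\ref{l.survivor} and Theorem~\ref{t.family}, the pairs $(\beta,\psi)\in J'\times V$ such that $\psi$ is locked for $(\Lambda_\beta,T_\beta)$ form a nonempty open set. Since $V$ is open, each such $\psi$ is locked for $T_\beta$ and $U_\beta$ on $I$. \qed

\appendix
\section{The Ma\~n\'e lemma and orbit selection: proofs}\label{s.appendix}

Let $(X,T)$ be a hyperbolic system in $Y$. Both proofs use a summable form of closing. This lemma, and the construction of $u$ by penalising jumps, follow ideas of Bousch \cite{Bou11} and Su, Thieullen \& Yu \cite{STY24}.

\begin{lemma}\label{l.sum}
There are $r_1,C_1>0$ such that every cycle $\omega=(x_i)$ with jumps at most $r_1$ admits an exact cycle $(y_i)$ of the same length with $\sum_id(x_i,y_i)\le C_1J(\omega)$.
\end{lemma}

\begin{proof}
Fix $N\ge1$ with $C\theta^N\le1/4$, and put $s_i\coloneqq C^{2N}\sum_{j=i}^{i+2N-1}d(Tx_j,x_{j+1})$. By (H1), $d(T^kx_i,x_{i+k})\le s_i$ for $0\le k\le2N$. If $r_1$ is small, then $s_i\le r/2$, and (H3) gives an exact cycle with $e_i\coloneqq d(x_i,y_i)\le r/2$. Applying (H2) to $x_i$ and $y_i$ with $n=2N$, we get
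\[
e_{i+N}\le s_i+\tfrac14\,(e_i+e_{i+2N}+s_i).
\]
Summing over the cycle gives $\sum_ie_i\le\frac52\sum_is_i=5NC^{2N}J(\omega)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.mane}]
We may assume that $Q(T,\phi)=0$. Let $K$ be the Lipschitz constant of $\phi$. The sum of $\phi$ over an exact cycle is nonpositive, so Lemma~\ref{l.sum} gives
\begin{equation}\label{e.cycle}
\sum_i\phi(x_i)\le KC_1J(\omega)\quad\text{for every cycle $\omega=(x_i)$ with jumps at most }r_1 .
\end{equation}
Partition $X$ into $M$ cells of diameter at most $r_1/2$. Put $B\coloneqq M(KC_1r_1+\|\phi\|_\infty)$ and $L\coloneqq\max\{KC_1,2B/r_1\}$. For a finite sequence in $X$, define
\[
\Phi(x_0,\dots,x_n)\coloneqq\sum_{i=0}^n\phi(x_i)-L\sum_{i=0}^{n-1}d(Tx_i,x_{i+1}).
\]

We claim that $\Phi\le B$. Suppose first that all jumps are at most $r_1/2$, and let $x_j$ be the last term in the cell of $x_0$. If $j\ge1$, apply \eqref{e.cycle} to the cycle $(x_0,\dots,x_{j-1})$, whose last jump is at most $d(Tx_{j-1},x_j)+r_1/2$. This gives $\Phi(x_0,\dots,x_j)\le B/M$, which also holds if $j=0$. Repeat from $x_{j+1}$. Each round disposes of a cell, so $\Phi\le B$. A general sequence splits at its $k$ jumps larger than $r_1/2$ into $k+1$ pieces of this kind, so $\Phi\le(k+1)B-kLr_1/2\le B$.

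Hence
\[
u(y)\coloneqq\sup\bigl\{\Phi(x_0,\dots,x_n)-L\,d(Tx_n,y):n\ge0,\ x_0,\dots,x_n\in X\bigr\}
\]
is finite and $L$-Lipschitz on $Y$. For $x\in X$, appending $x$ to each sequence shows that $u(Tx)\ge u(x)+\phi(x)$.
\end{proof}

In the next proof, Step~1 is the argument of Bressaud \& Quas \cite{BQ07}. Step~2 is the halving argument of \cite{HLMXZ25}, which we perform on cycles before closing them.

\begin{proof}[Proof of Lemma~\ref{l.select}]
\emph{Step 1: for each $k\ge1$, there are cycles $\omega$ in $Z$ with $p^kJ(\omega)$ arbitrarily small, where $p$ is the length of $\omega$.}
Partition $X$ into finitely many cells of diameter at most $r$. Let $W_n$ be the set of itineraries of length $n$ of points of $Z$, and $w_n\coloneqq\card W_n$. Since $w_{m+n}\le w_mw_n$, there is $h\ge0$ with $e^{nh}\le w_n=e^{nh+o(n)}$.

For even $n$, form the directed graph on $W_n$ with an edge $v\to v'$ whenever $vv'\in W_{2n}$. It has arbitrarily long walks, and hence a closed walk. Let $\ell+1$ be the least length of a closed walk. Any set of at most $\ell$ vertices spans an acyclic subgraph. So a walk through $\ell$ vertices repeats none of them, and is determined by its set of vertices. Each word of $W_{n\ell}$ is such a walk. If $\ell\ge1$, it follows that
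\[
e^{n\ell h}\le w_{n\ell}\le\binom{w_n}{\ell}\le\Bigl(\frac{e\,w_n}{\ell}\Bigr)^{\ell},
\qquad\text{so}\qquad \ell\le e\,w_ne^{-nh}=e^{o(n)} .
\]
Let $(v_j)$ be a closed walk of length $\ell+1$, and choose $z_j\in Z$ with itinerary $v_jv_{j+1}$. The points $T^nz_j$ and $z_{j+1}$ share an itinerary of length $n$, so (H2) gives $d(T^{3n/2}z_j,T^{n/2}z_{j+1})\le2Cr\theta^{n/2-1}$. Concatenating the segments $(T^iz_j)_{n/2\le i<3n/2}$ yields a cycle in $Z$ of length $n(\ell+1)=e^{o(n)}$, with $J\le e^{o(n)}\theta^{n/2}$. Now let $n\to\infty$.

\smallskip
\emph{Step 2: for each $\ve'>0$, some cycle $\omega$ in $Z$ has $J(\omega)<\ve'\Delta(\omega)$.}
Fix $k$ with $2^k\ge1+1/\ve'$. Among the cycles in $Z$ with $p^kJ(\omega)<\ve'r$, choose a shortest one. Suppose that $\Delta(\omega)\le J(\omega)/\ve'$. Then $\Delta(\omega)<r$, so $\Delta(\omega)=d(x_i,x_j)$ for some $i\ne j$. One of the cycles $(x_i,\dots,x_{j-1})$ and $(x_j,\dots,x_{i-1})$ has length at most $p/2$, and the sum of its jumps is at most $J(\omega)+\Delta(\omega)\le2^kJ(\omega)$. This contradicts the choice of $\omega$.

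\smallskip
\emph{Step 3: closing.}
Apply Step~2 with $\ve'r\le r_1$ and $C_1\ve'\le\min\{1/4,\ve/2\}$. Lemma~\ref{l.sum} gives an exact cycle $(y_i)$ with $\sum_id(x_i,y_i)\le C_1\ve'\Delta(\omega)$. Its points are distinct, and form a periodic orbit $\cO$ with $\Delta(\cO)\ge\Delta(\omega)/2$. Therefore $\sum_{y\in\cO}d(y,Z)\le\ve\Delta(\omega)/2\le\ve\Delta(\cO)$.
\end{proof}

\begin{thebibliography}{HLMXZ25}

\bibitem[Boc19]{Boc19}
J.~Bochi, Genericity of periodic maximization: proof of Contreras' theorem following Huang, Lian, Ma, Xu, and Zhang, expository note (2019).

\bibitem[Bou11]{Bou11}
T.~Bousch, Le lemme de Ma\~n\'e-Conze-Guivarc'h pour les syst\`emes amphidynamiques rectifiables, \emph{Ann. Fac. Sci. Toulouse Math.} (6) \textbf{20} (2011), 1--14.

\bibitem[BQ07]{BQ07}
X.~Bressaud and A.~Quas, Rate of approximation of minimizing measures, \emph{Nonlinearity} \textbf{20} (2007), 845--853.

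\bibitem[Co16]{Co16}
G.~Contreras, Ground states are generically a periodic orbit, \emph{Invent. Math.} \textbf{205} (2016), 383--412.

\bibitem[HHJL25]{HHJL25}
Z.~Hao, Y.~Huang, O.~Jenkinson, and Z.~Li, Joint typical periodic optimization, arXiv:2502.12269.

\bibitem[HHJL26]{HHJL26}
Z.~Hao, Y.~Huang, O.~Jenkinson, and Z.~Li, Joint typical periodic optimization: systems with stable hyperbolicity, arXiv:2605.01550.

\bibitem[HJXZ26]{HJXZ26}
W.~Huang, O.~Jenkinson, L.~Xu, and Y.~Zhang, Beta-shifts without typical periodic optimization, arXiv:2610.03619.

\bibitem[HLMXZ25]{HLMXZ25}
W.~Huang, Z.~Lian, X.~Ma, L.~Xu, and Y.~Zhang, Ergodic optimization theory for a class of typical maps, arXiv:1904.01915.

\bibitem[HO96]{HO96}
B.~R. Hunt and E.~Ott, Optimal periodic orbits of chaotic systems, \emph{Phys. Rev. Lett.} \textbf{76} (1996), 2254--2257.

\bibitem[Je19]{Je19}
O.~Jenkinson, Ergodic optimization in dynamical systems, \emph{Ergodic Theory Dynam. Systems} \textbf{39} (2019), 2593--2618.

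\bibitem[KH95]{KH95}
A.~Katok and B.~Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge Univ. Press, Cambridge, 1995.

\bibitem[Par60]{Par60}
W.~Parry, On the $\beta$-expansions of real numbers, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{11} (1960), 401--416.

\bibitem[QS12]{QS12}
A.~Quas and J.~Siefken, Ergodic optimization of super-continuous functions on shift spaces, \emph{Ergodic Theory Dynam. Systems} \textbf{32} (2012), 2071--2082.

\bibitem[STY24]{STY24}
X.~Su, P.~Thieullen, and W.~Yu, Lipschitz sub-actions for locally maximal hyperbolic sets of a $C^1$ map, arXiv:2107.08776.

\bibitem[YHO00]{YHO00}
T.-H. Yang, B.~R. Hunt, and E.~Ott, Optimal periodic orbits of continuous time chaotic systems, \emph{Phys. Rev. E} \textbf{62} (2000), 1950--1959.

\bibitem[YH99]{YH99}
G.~Yuan and B.~R. Hunt, Optimal orbits of hyperbolic systems, \emph{Nonlinearity} \textbf{12} (1999), 1207--1224.

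\end{thebibliography}

\end{document}
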